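# A short proof of the linear stability of Kerr in the outgoing radiation gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson, Bäckdahl, Blue and Ma proved that linearized gravity on Kerr decays in the outgoing radiation gauge, starting from a Morawetz estimate for the Teukolsky equation. We give a much shorter proof, with the same data norm and the same decay rates. Integrating one metric component twice along ingoing null rays gives a potential that solves the spin +2 Teukolsky equation, with a source determined by the initial data. One multiplier estimate and a convolution argument show that the potential decays. The metric is then recovered by differentiation and two ordinary differential equations.

## 1. Introduction

### 1.1 The theorem

Scale the mass to $M=1$ and let $|a|<1$. In ingoing Kerr coordinates $(v,r,\omega)$, with $\omega=(\theta,\phi)\in S^2$, put
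$$\Delta=r^2-2r+a^2,\quad \zeta=r-ia\cos\theta,\quad T=\partial_v,\quad Z=\partial_\phi,\quad K=(r^2+a^2)T+aZ .$$
Let $r_+$ be the larger root of $\Delta$. The symbol $\partial_r$ always means the derivative at fixed $(v,\omega)$. We use the principal null tetrad
$$l=\frac{2K+\Delta\partial_r}{\sqrt2\,|\zeta|^2},\qquad n=-\frac{\partial_r}{\sqrt2},\qquad m=\frac{\partial_\theta+i\csc\theta\,Z+ia\sin\theta\,T}{\sqrt2\,\zeta}.$$

The time functions of [1] are $t=v-H(r)$ and, after a shift, $t_*=v-\frac12H(r)-10$. Here $H(r_+)=0$ and
$$H'=2+\frac4r+\frac{6(r-r_+)}{r^3}-\frac{2c_*}{c_*^2+r^2},\qquad c_*=10^6-1 .$$
The level sets of $t_*$ are spacelike, because $2\le H'\le 2r^2/\Delta$. Let
$$\Sigma=\{t_*=0,\ r>r_+\},\qquad \mathcal D=\{t_*\ge0,\ r>r_+\}.$$
The region $\mathcal D$ contains $\{t\ge10,\ r>r_+\}$. On $\mathcal D$ we have $v\sim r+\langle t\rangle$, where $\langle t\rangle=(1+t^2)^{1/2}$.

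A metric perturbation $h$ is in *outgoing radiation gauge* if $h_{ab}n^b=0$ and $g^{ab}h_{ab}=0$. It is then determined by
$$G_0=h(l,l),\qquad G_1=h(l,m),\qquad G_2=h(m,m).$$
The data norm is
$$\|h\|^2_{H^k_7}=\sum_{i\le k}\int_\Sigma r^{6+2i}|\nabla^ih|^2\,dr\,d\omega .$$
Here $\nabla$ is the spacetime connection, and tensors are measured in the Riemannian metric associated with the unit normal of $\Sigma$.

**Theorem 1.** *Let $|a|<1$. There is an integer $k$ such that the following holds for every $0<\epsilon<\frac12$. If $h$ is a smooth solution of the linearized vacuum Einstein equations on $\mathcal D$ in outgoing radiation gauge, then on $\mathcal D$*
$$
\begin{aligned}
|G_2|&\le C\,r^{-1}\langle t\rangle^{-5/2+\epsilon}\,\|h\|_{H^k_7},\\
|G_1|&\le C\,r^{-2}\langle t\rangle^{-3/2+\epsilon}\,\|h\|_{H^k_7},\\
|G_0|&\le C\,r^{-2}v^{-1}\langle t\rangle^{-1/2+\epsilon}\,\|h\|_{H^k_7},
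\end{aligned}
$$
*where $C=C(a,\epsilon)$.*

For $t>10$ this gives $|G_i|\lesssim r^{-1}t^{-3/2+\epsilon}\|h\|_{H^k_7}$, which is Theorem 1.1 of [1]. Since $v\sim t$ for $r<t$ and $v\sim r$ for $r\ge t$, it also gives all the interior and exterior estimates of Theorem 1.6 of [1].

### 1.2 Previous results

Andersson, Bäckdahl, Blue and Ma [1] proved these estimates for $|a|\ll M$, using Ma's Morawetz estimate for the Teukolsky equation [2]; see also [3]. For $|a|<M$ they assumed a spin $-2$ Morawetz estimate and a decay condition on the spin $+2$ field. Shlapentokh-Rothman and Teixeira da Costa [4] later proved the Morawetz estimate for all $|a|<M$. Sharp Teukolsky decay is due to Ma and Zhang [5] and to Millet [6]; we do not use it.

Häfner, Hintz and Vasy proved linear stability by microlocal methods, first for $|a|\ll M$ and then for $|a|<M$ [7]. They work in a wave-type gauge, and their decay holds modulo linearized Kerr and pure gauge solutions. Nonlinear stability was proved for $|a|\ll M$ by Klainerman, Szeftel, Giorgi and Shen (see [8]), and for $|a|<M$ in recent preprints of Hintz [9] and Szeftel [10]. These are long works in other gauges. To my knowledge, [1] contains the only previous proof of the estimates in Theorem 1.

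### 1.3 What is new

The new contribution is the proof. The argument of [1] starts from the curvature component $\delta\Psi_4$ and integrates, so it needs very fast decay and several cancellations at null infinity. It uses:

- a five-component wave system and elliptic improvements;
- decay hierarchies for both spins;
- a Teukolsky–Starobinsky identity between $\delta\Psi_0$ and $\delta\Psi_4$;
- expansions at null infinity, propagated through six transport equations.

We integrate first and estimate afterwards. The resulting potential solves one wave equation and only needs to decay like $v^{-1}t^{-1/2}$. None of the four items above is needed.

Apart from classical identities and textbook PDE theory, our only input is the Morawetz estimate, which is also the input of [1]. We need it only for spin $+2$, for compactly supported data, and with an arbitrary loss of derivatives (Theorem M below). For $|a|\ll M$ we therefore use nothing beyond [2, 3]. For larger $|a|$, [4] replaces the hypothesis made in [1]. No lemma of [1] is used.

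Several ideas are borrowed.

- The potential is a Hertz potential in the sense of Chrzanowski, Kegeles and Cohen, and Wald [11]. Its construction by radial integration, and the use of radial equations for the metric, follow Ori [12] and Green, Hollands and Zimmerman [13].
- The multiplier is a time-weighted version of the $r^p$ multiplier of Dafermos and Rodnianski [14]. Its good sign at a Dirichlet boundary goes back to Morawetz [15].
- Commuting with the Carter operator is from [16].
- Deriving pointwise decay from local energy decay, with a gain for each time derivative, is the theme of [17, 18]. Our multiplication by $t$ is the physical-space form of differentiating the resolvent, as in [6, 7].

## 2. The Teukolsky operator and the input

The component $G_j$ has spin weight $j$. Let $\Omega_1,\Omega_2,\Omega_3=Z$ generate the rotations of spin-weighted functions on $S^2$. A function is *regular* if it is independent of $v$ and smooth in $(1/r,\omega)\in[0,1/r_+]\times S^2$. An operator is *tangential* if it is a finite sum of products of $T$, the $\Omega_i$, regular spin-weighted functions, and complex conjugation.

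On functions of spin weight 2, define
$$\Lambda=-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta-\frac{(Z+2i\cos\theta)^2}{\sin^2\theta}-2=-\sum_i\Omega_i^2-6 .$$
Its eigenvalues are $\ell(\ell+1)-6$ with $\ell\ge2$, so $\Lambda\ge0$. Put
$$
\begin{aligned}
A&=a^2\sin^2\theta\,T^2+2aTZ-4ia\cos\theta\,T-\Lambda,\\
P&=\Delta\partial_r^2-\Delta'\partial_r+2K\partial_r-6rT+A-4,\\
\widetilde P&=\Delta\partial_r^2+3\Delta'\partial_r+2K\partial_r+10rT+A .
\end{aligned}
$$
Teukolsky's master equations [19] for $\psi_{\pm2}$ read, in ingoing coordinates,
$$P(\Delta^2\psi_{+2})=0,\qquad \widetilde P(\Delta^{-2}\overline{\psi_{-2}})=0 .$$
The operators $T,Z,A$ commute with $P$. Leibniz's rule gives the radial Teukolsky–Starobinsky relation
$$\partial_r^4P=\widetilde P\,\partial_r^4. \tag{1}$$
Indeed, the only terms of radial order below four in $\partial_r^4P$ are $24T\partial_r^3$, from $2K\partial_r$, and $-24T\partial_r^3$, from $-6rT$.

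We also need the Geroch–Held–Penrose (GHP) quantities [20] of the tetrad:
$$\kappa=\kappa'=\sigma=\sigma'=0,\qquad \text{þ}'=-\frac{\partial_r}{\sqrt2},\qquad \rho'=\frac1{\sqrt2\,\zeta}. \tag{2}$$
Moreover $r\tau$ and $r\tau'$ are regular, and $r\eth$ and $r\eth'$ are tangential.

In this tetrad, $\Delta^{-2}\psi_{-2}$ is a constant multiple of the linearized Weyl scalar $\delta\Psi_4$. In our gauge the classical formula for that scalar (the primed form of [13, (18b)]) reduces to $\frac12(\text{þ}'-\bar\rho')^2\overline{G_2}$. Teukolsky's equation for it is therefore
$$\widetilde P\big(\zeta^{-1}\partial_r^2(\zeta G_2)\big)=0. \tag{3}$$

In the next statement, Sobolev norms are taken in ingoing coordinates, up to the horizon.

**Theorem M** (integrated local energy decay). *Let $|a|<1$. There is a spacelike hypersurface $\Sigma_0$, running from the future horizon to infinity, with the following property. For every $k$ there is $k'$ such that, for every $R$, each smooth solution of $P\Phi=0$ whose Cauchy data $(\Phi_0,\Phi_1)$ on $\Sigma_0$ are supported in $r\le R$ satisfies*
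$$\|\Phi\|_{H^k(J^+(\Sigma_0)\cap\{r_+\le r\le R\})}\le C_{k,R}\big(\|\Phi_0\|_{H^{k'}}+\|\Phi_1\|_{H^{k'}}\big).$$

For $|a|\ll1$ this is a weak form of [2, Theorem 1], whose proof uses only the Teukolsky equation; see also [3]. For $|a|<1$ it is a weak form of the higher-order estimates in [4, Theorem A].

**Conventions.** The symbol $k'$ denotes an integer that depends only on $k$ and $a$, and may grow from line to line. A function is *forward* if it is smooth up to the boundary of its domain, vanishes for $t_*\le0$, and has compact support in each region $\{t_*\le s\}$. Every forward source has a unique forward solution on $\{r\ge r_+\}$. The same holds on $\{r\ge R\}$, for $R>r_+$, with a Dirichlet condition on the timelike boundary $r=R$ [21, §24.1].

## 3. Decay for the spin +2 equation

In this section we use coordinates $(t,r,\omega)$. The vector field $r\partial_r$ taken at fixed $t$ is
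$$D=r\partial_r+rH'T .$$
It commutes with $T$ and the $\Omega_i$. Let $|u|_k^2$ be the sum of $|\Gamma_1\cdots\Gamma_ju|^2$ over $j\le k$ and $\Gamma_i\in\{D,T,\Omega_1,\Omega_2,\Omega_3\}$. Put
$$Q=rPr^{-1},\qquad V=2r+\langle t\rangle,\qquad \mu=\min(r,\langle t\rangle).$$
Note that $V\sim v$ on $\mathcal D$.

**Proposition 2.** *For every $k$ there is $k'$ with the following property. Suppose that $u\in C^{k'+3}(\{r>r_+\})$ vanishes for $t_*\le0$, and that $F=Qu$ satisfies*
$$|F|_{k'}+r|TF|_{k'}\le r^4V^{-9/2}. \tag{4}$$
*Then for $0<\delta<\frac12$,*
$$|T^ju|_k\lesssim_\delta\langle t\rangle^{-3}\mu^{5/2-j+\delta},\qquad j=0,1,2. \tag{5}$$

We first compute $Q$. The function $\xi=2(r^2+a^2)-\Delta H'$ is regular, since $H'=2+4/r+O(r^{-2})$. Writing $\partial=r^{-1}D$ and substituting $\partial_r=\partial-H'T$ gives
$$
\begin{aligned}
P={}&\Delta\partial^2-\Delta'\partial+2aZ\partial+2(\xi-r^2-a^2)T\partial-H'\xi T^2-2aH'TZ\\
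&+(\Delta'H'-\Delta H''-6r)T+A-4 .
\end{aligned}
$$
Conjugation by $r$ replaces $D$ by $D-1$. Hence
$$Q=D^2-5D-2rTD+cT^2-2aTZ+bT-\Lambda+r^{-1}Q_1. \tag{6}$$
Here $c=c_0+a^2\sin^2\theta$ with $c_0=-2\xi(\infty)$, and $b$ is a smooth function on $S^2$. The operator $Q_1$ is a polynomial of degree two in $D,T,Z$ whose coefficients are real regular functions of $r$.

### 3.1 The far region

Define
$$\|u\|^2_{k,\alpha,\beta}=\int w\,|u|_k^2\;dt\,\frac{dr}r\,d\omega,\qquad w=r^{-2\alpha}V^{2\beta}.$$

**Lemma 3.** *Let $0\le\beta<\alpha<5$. For every $k$ there are $k'=k'(k)$ and $R_0$ such that every forward function on $\{r\ge R_0\}$ that vanishes at $r=R_0$ satisfies*
$$\|u\|_{k,\alpha,\beta}\lesssim\|Qu\|_{k',\alpha,\beta},$$
*with norms taken over $r\ge R_0$.*

*Proof.* **First derivatives.** Let $\eta>0$ be small. Replacing $t$ by $t+\lambda/r$ replaces $D$ by $D+\lambda r^{-1}T$. This gives equivalent norms and preserves the form (6), with $b$ unchanged and $c_0$ replaced by $c_0+2\lambda$. We may therefore assume $c_0=24/\eta$. The function $t_*$ is left as it is.

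Let $(\cdot,\cdot)$ be the real part of the $L^2(S^2)$ inner product, with norm $\|\cdot\|$. Set
$$E=(cTu,Tu)-2a(Tu,Zu)+((\Lambda+\eta)u,u),\qquad e=E+\|Du\|^2 .$$
Since $\|Zu\|^2\le((\Lambda+6)u,u)$, we have
$$E\ge\tfrac12c_0\|Tu\|^2+\tfrac12((\Lambda+\eta)u,u).$$
Thus $e\sim_\eta\int_{S^2}|u|_1^2$. Also $|(bTu+\eta u,Du)|\le C\sqrt\eta\,e$, with $C$ independent of $\eta$.

For $X,X'\in\{D,T,Z\}$,
$$2(XX'u,Du)=X(X'u,Du)+X'(Xu,Du)-D(Xu,X'u).$$
Applying this to each term of (6) gives
$$-2(Qu,Du)=DJ+TJ'+10\|Du\|^2-2(bTu+\eta u,Du)+O_\eta(e/r), \tag{7}$$
where
$$J=E-\|Du\|^2+O_\eta(e/r),\qquad J'=2r\|Du\|^2+O_\eta(e).$$

Multiply (7) by $w$ and integrate over $\{r\ge R_0,\ t_*\le s\}$ with respect to $dt\,dr/r$. For large $R_0$ both boundary terms are nonnegative:

- On $r=R_0$ the boundary condition gives $E=0$, so $-J\ge0$.
- On $t_*=s$ we have $Dt_*=r+O_\eta(1)$ and $Tt_*=1$, so $J\,Dt_*+J'\,Tt_*=re+O_\eta(e)\ge0$.

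Since $DV=2r\le V$ and $|TV|\le1$, the weight satisfies
$$-Dw\ge2(\alpha-\beta)w,\qquad Dw-2rTw\ge-2\alpha w,\qquad |Dw|+r|Tw|\lesssim w .$$
After integration by parts, the bulk integrand is therefore at least
$$w\Big(2(\alpha-\beta)E+2(5-\alpha)\|Du\|^2-C\sqrt\eta\,e-C_\eta\,e/r\Big).$$
Choose $\eta$ small and then $R_0$ large, so that this is $\gtrsim we$. Applying Cauchy–Schwarz and letting $s\to\infty$ gives $\|u\|_{1,\alpha,\beta}\lesssim\|Qu\|_{0,\alpha,\beta}$.

**Tangential derivatives.** The operators $T,Z,A$ commute with $Q$ and preserve the boundary condition. Since $\Lambda+A$ involves only $T$ and $Z$ derivatives, elliptic regularity on $S^2$ shows that products of $T,Z,A$ control all tangential derivatives. This bounds every derivative of $u$ with at most one factor $D$.

**Further factors $D$.** Let $j\ge1$ and $U=D^{j+1}u$. Apply $(D-1)^j$ to (6), using $(D-1)\circ r=rD$. We get
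$$(D-5-j-2rT+r^{-1}X)U=(D-1)^jQu+\cdots .$$
Here $X$ is of first order in $D,T,Z$, with real regular radial coefficients. The omitted terms are tangential operators applied to $u,Du,\dots,D^ju$.

Pair this equation with $-2wU$. The computation above applies with $E=0$ and with $5$ replaced by $5+j$, and it needs no boundary condition. The same is true after commuting with $T,Z,A$. Induction on $j$ completes the proof. ∎

Let $\chi(r)$ be a smooth cutoff equal to $0$ for $r\le R_0$ and to $1$ for $r\ge R_0+1$. If $u$ is forward on $\{r\ge r_+\}$, Lemma 3 applied to $\chi u$ gives
$$\|u\|_{k,\alpha,\beta}\lesssim\|Qu\|_{k',\alpha,\beta}+\|V^\beta u\|_{H^{k'}(r\le R_0+1)}. \tag{8}$$

### 3.2 Local decay

For given $k$ and $R$, let $[u]_j$ be the $H^k$ norm of $u$ on the slab $\{j\le t_*\le j+1,\ r\le R\}$.

**Lemma 4.** *For every $k$ there is $k'$ such that, for every $R$, all forward functions on $\{r\ge r_+\}$ satisfy*
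$$[u]_j\lesssim\langle j\rangle^{-15/4}\|Qu\|_{k',\,19/4,\,15/4}.$$

*Proof.* Let $\mathcal K=\{0\le t_*\le2,\ r_+\le r\le R\}$. Consider two statements about forward functions, with the same quantifiers as in the lemma:
$$
\begin{aligned}
(L_\beta):&\quad \sum_j\langle j\rangle^{2\beta}[u]_j^2\lesssim\|Qu\|^2_{H^{k'}}\quad\text{whenever }\operatorname{supp}Qu\subset\mathcal K;\\
(S_\beta):&\quad [u]_j\lesssim\langle j\rangle^{-\beta}\|Qu\|_{k',\,19/4,\,\beta}.
\end{aligned}
$$
Theorem M and Duhamel's formula, taken over the $T$-translates of $\Sigma_0$, give $(L_0)$. The following two implications then give $(S_{15/4})$ in finitely many steps.

**$(L_\beta)$ implies $(S_\beta)$ for $\beta\le15/4$.** Let $X^i$ be the closure in $H^i$ of the smooth sources supported in $\mathcal K$. Let $N_j$ be the best constant in the inequality $[u]_j\le N_j\|Qu\|_{X^{k'+3}}$.

The inclusion $X^{k'+3}\subset X^{k'}$ is Hilbert–Schmidt, since $3>\frac12\dim\mathcal K$. Take an orthonormal basis $f_\nu$ of $X^{k'+3}$ consisting of smooth sources, with forward solutions $u_\nu$. Then
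$$\sum_j\langle j\rangle^{2\beta}N_j^2\le\sum_\nu\sum_j\langle j\rangle^{2\beta}[u_\nu]_j^2\lesssim\sum_\nu\|f_\nu\|^2_{H^{k'}}<\infty. \tag{9}$$

Now let $u$ be any forward function. Let $u_e$ be the forward solution of $Qu_e=Qu$ on $r\ge R_0$ with $u_e=0$ at $r=R_0$. Then
$$f:=Q(u-\chi u_e)=(1-\chi)Qu-[Q,\chi]u_e$$
is supported in $r\le R_0+1$, and we may assume $R\ge R_0+1$. By Lemma 3, both $\langle j\rangle^\beta[\chi u_e]_j$ and $\|V^\beta f\|_{H^{k'+3}}$ are bounded by a norm $\|Qu\|_{k'',\,19/4,\,\beta}$.

Using a translation-invariant partition of unity, write $f=\sum_{i\ge-1}f^{(i)}$ with $f^{(i)}$ supported in $i\le t_*\le i+2$. Stationarity, causality, Cauchy–Schwarz and (9) give
$$\langle j\rangle^\beta[u-\chi u_e]_j\lesssim\sum_{i\le j}\langle j-i\rangle^\beta N_{j-i}\,\langle i\rangle^\beta\|f^{(i)}\|_{H^{k'+3}}\lesssim\|V^\beta f\|_{H^{k'+3}} .$$
This proves $(S_\beta)$.

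**$(L_\beta)$ and $(S_\beta)$ imply $(L_{\beta+1/4})$ for $\beta\le7/2$.** Let $Qu$ be supported in $\mathcal K$. By (8) and $(L_\beta)$,
$$\|u\|_{k,\,15/4,\,\beta}\lesssim\|Qu\|_{H^{k'}} .$$
By (6), $|[Q,t]u|_k\lesssim r|u|_{k+1}$. Therefore
$$\|Q(tu)\|_{k,\,19/4,\,\beta}\lesssim\|Qu\|_{H^{k'}} .$$
Apply $(S_\beta)$ to $tu$. For large $j$ we have $t\sim j$ on the $j$th slab, so
$$[u]_j\lesssim\langle j\rangle^{-\beta-1}\|Qu\|_{H^{k'}} .$$
For bounded $j$ this follows from $(L_0)$. Since $\sum_j\langle j\rangle^{-3/2}<\infty$, we obtain $(L_{\beta+1/4})$. ∎

### 3.3 Proof of Proposition 2

We may assume that $u$ is forward. To see this, cut off $F$ at scale $v\sim s$, translate it slightly, and mollify. These operations preserve (4) up to a constant. As $s\to\infty$ and the translation and mollification scales tend to zero, the forward solutions converge locally to $u$ by the finite-time energy estimate. The bounds (5) pass to the limit.

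If $\beta<\min(4,\alpha)$, then (4) gives
$$\|F\|^2_{k',\alpha,\beta}\lesssim\int_{r_+}^\infty r^{2\beta-2\alpha}\,\frac{dr}r<\infty .$$
Lemma 4 now yields $[u]_j\lesssim\langle j\rangle^{-15/4}$. In particular $V^3u\in H^k(r\le R)$, and by Sobolev embedding (5) holds at $r=r_+$. By (8),
$$\|u\|_{k,\,3+\delta,\,3}\lesssim1. \tag{10}$$

Solving (6) for the term $2rTDu$ and commuting with $T$ gives
$$|DT^{j+1}u|_k\lesssim r^{-1}\big(|T^ju|_{k+2}+|T^jF|_k\big). \tag{11}$$
With $w=r^{-6-2\delta}V^6$, the case $j=0$ implies
$$\big|T\big(rw|Du|_k^2\big)\big|\lesssim w\big(|u|_{k+2}^2+|F|_k^2\big).$$
Integrating in $t$ and using (10), we find
$$\sup_t\int rw|Du|_k^2\,\frac{dr}r\,d\omega\lesssim1 .$$
Sobolev embedding in $(\log r,\omega)$ then gives $|Du|_k\lesssim r^{5/2+\delta}V^{-3}$. Integrate outward from $r_+$ at fixed $t$:
$$|u|_k\lesssim\langle t\rangle^{-3}+\int_{r_+}^r\frac{s^{5/2+\delta}}{(s+\langle t\rangle)^3}\,\frac{ds}s\lesssim\langle t\rangle^{-3}\mu^{5/2+\delta}.$$
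This is (5) for $j=0$.

Suppose (5) holds for some $j\le1$. By (4), $T^jF$ satisfies the same bound. Hence (11) gives
$$|T^{j+1}u|_k\lesssim\langle t\rangle^{-3}\Big(1+\int_{r_+}^r\min(s,\langle t\rangle)^{5/2-j+\delta}\,\frac{ds}{s^2}\Big)\lesssim\langle t\rangle^{-3}\mu^{3/2-j+\delta}.$$
This is (5) for $j+1$. ∎

## 4. The potential

We return to coordinates $(v,r,\omega)$. Normalize $\|h\|_{H^k_7}\le1$ and put $\delta=\epsilon/3$. Each estimate below holds up to any prescribed order of differentiation, provided the $k$ of Theorem 1 is large enough. Only finitely many derivatives are used, and their number does not depend on $\epsilon$.

Write $f\in S^\lambda$ if
$$|T^i\partial_r^j\Omega^\nu f|\lesssim v^{\lambda-i-j}\quad\text{on }\mathcal D .$$
Write "$f\in S^\lambda$ on $\Sigma$" if these inequalities hold at the points of $\Sigma$, where $v\sim r$.

Sobolev embedding on dyadic shells gives $|\nabla^ih|\lesssim r^{-7/2-i}$ on $\Sigma$. The metric and the tetrad have regular components in the Cartesian coordinates $(v-r,r\omega)$. Hence $G_0,G_1,G_2\in S^{-7/2}$ on $\Sigma$.

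The ingoing ray through a point of $\mathcal D$ meets $\Sigma$ at a unique radius $r_0(v)\ge r$. We have $r_0\sim v$ and $r_0\in S^1$. Define $\Phi$ on $\mathcal D$ by the ordinary differential equation
$$\partial_r^2\Phi-\frac2\zeta\,\partial_r\Phi=G_2,\qquad \Phi=\partial_r\Phi=0\ \text{ on }\Sigma. \tag{12}$$
Then $\Phi\in S^{-3/2}$ on $\Sigma$. Indeed, $X=T+r_0'\partial_r$ and the $\Omega_i$ are tangent to $\Sigma$, so (12) bounds $X^i\Omega^\nu\partial_r^j\Phi$ there by induction on $j$.

Equation (12) gives $\zeta^{-1}\partial_r^2(\zeta G_2)=\partial_r^4\Phi$. By (1) and (3),
$$\partial_r^4(P\Phi)=0. \tag{13}$$
So $P\Phi$ is a cubic polynomial in $r$ on each ray, and is determined by its derivatives on $\Sigma$.

**Lemma 5.** *We have $\Phi=\Phi_{\rm app}+u/r$, where $\Phi_{\rm app}\in S^{-3/2}$ and $u$, extended by zero, satisfies the hypotheses of Proposition 2 up to a constant factor.*

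*Proof.* Let $\mathcal C\subset S^{-3/2}$ be the space of cubics $\sum_{j=0}^3r^jp_j(v,\omega)$ with $p_j\in S^{-3/2-j}$. Since $P\Phi\in S^{-3/2}$ on $\Sigma$, (13) and Taylor's formula at $r=r_0(v)$ show that $P\Phi\in\mathcal C$.

Write $P=P_0+TP_1$, where
$$
\begin{aligned}
P_0&=\Delta\partial_r^2-\Delta'\partial_r+2aZ\partial_r-\Lambda-4,\\
P_1&=2(r^2+a^2)\partial_r-6r+a^2\sin^2\theta\,T+2aZ-4ia\cos\theta .
\end{aligned}
$$
Up to terms of lower degree in $r$,
$$P_0(r^jp_j)=-r^j\big(\Lambda+4+j(3-j)\big)p_j,\qquad P_1(r^jp_j)=(2j-6)r^{j+1}p_j .$$
Since $\Lambda\ge0$, the operator $P_0$ is triangular and invertible on cubics, and $P_0^{-1}$ preserves $\mathcal C$. The operator $P_1$ preserves cubics and raises the degree by at most one. Hence $B=TP_1P_0^{-1}$ preserves $\mathcal C$. Put
$$p=P_0^{-1}(1-B+B^2)P\Phi\in\mathcal C .$$
Then
$$P(\Phi-p)=-B^3P\Phi=-T^3(P_1P_0^{-1})^3P\Phi .$$
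This is a cubic whose coefficients all lie in $S^{-9/2}$.

Next we remove the Taylor expansion at $\Sigma$. Let $a_j(r,\omega)=T^j(\Phi-p)|_\Sigma$. Choose $\chi_0\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put
$$q=\chi_0(t_*/r)\sum_{j\le N}\frac{t_*^j}{j!}\,a_j(r,\omega),$$
with $N$ large. Both $q$ and $Pq$ lie in $S^{-3/2}$ and are supported where $r\sim v$.

Set $\Phi_{\rm app}=p+q$ and $u=r(\Phi-p-q)$. The extension of $u$ by zero is $C^N$. On $\mathcal D$,
$$Qu=rP(\Phi-p)-rPq$$
is a sum of terms $r^jf$ with $j\le4$ and $f\in S^{-9/2}$. Since $r\lesssim v$, applying $D$, $rT$ or $\Omega_i$ to such terms preserves their bounds. This gives (4). ∎

Put $Y=r\partial_r=D-rH'T$. For $j\le2$, Proposition 2 gives
$$|Y^j(u/r)|_k\lesssim r^{j-1}\langle t\rangle^{-3}\mu^{5/2-j+\delta}.$$
Also $\Phi_{\rm app}=O(v^{-3/2})$, and $Y^j\Phi_{\rm app}=O(rv^{-5/2})$ for $j=1,2$. Using $\mu\sim r\langle t\rangle/v$, we obtain
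$$|\Phi|\lesssim v^{-1}\langle t\rangle^{-1/2+\delta},\qquad |Y\Phi|\lesssim\mu\langle t\rangle^{-5/2+\delta},\qquad |Y^2\Phi|\lesssim r\langle t\rangle^{-5/2+\delta}. \tag{14}$$
The same bounds hold after applying tangential operators. By (12),
$$r^2G_2=Y^2\Phi-(1+2r/\zeta)\,Y\Phi, \tag{15}$$
so (14) proves the estimate for $G_2$ in Theorem 1.

We will also integrate the first bound of (14) along an ingoing ray, where $t=v-H(r)$:
$$\int_{r_+}^{r_0(v)}v^{-1}\langle v-H(r)\rangle^{-1/2+\delta}\,\frac{dr}r\lesssim v^{-3/2+\delta}\log v. \tag{16}$$
To check this, split the integral. Where $H(r)\le v/2$ we have $t\sim v$, which gives the stated bound. Elsewhere $r\sim v$, and that part is at most a constant times $v^{-2}\int_{|t|\lesssim v}\langle t\rangle^{-1/2+\delta}dt\lesssim v^{-3/2+\delta}$.

## 5. The other two components

Let $\gamma_i=r^2G_i$. We write $\mathcal O_j$ for any operator $\sum_{i\le j}B_iY^i$ with tangential $B_i$. Commutators of $Y$ with tangential operators are tangential, so $\mathcal O_i\mathcal O_j=\mathcal O_{i+j}$. By (15), $\gamma_2=\mathcal O_2\Phi$.

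**Lemma 6.** *The equations $\delta\mathrm{Ric}(n,m)=0$ and $\delta\mathrm{Ric}(n,l)=0$ have the form*
$$L_1\gamma_1=\mathcal O_1\gamma_2,\qquad L_0\gamma_0=\mathcal O_1\gamma_1+\mathcal O_0\gamma_2 .$$
*Here, for some regular functions $b_i,b_i'$,*
$$L_1=Y(Y-3)+r^{-1}(b_1Y+b_1'),\qquad L_0=(Y-1)(Y-2)+r^{-1}(b_0Y+b_0').$$

*Proof.* The full GHP form of the linearized equations is listed in [13, Appendix A]. The structure we need follows by counting weights.

Since $h$ is trace-free, up to an overall sign
$$2\,\delta R_{ab}=\nabla^c(\nabla_ah_{bc}+\nabla_bh_{ac}-\nabla_ch_{ab}).$$
Each tetrad component is therefore a linear combination, with universal constant coefficients, of terms $XX'G$. Here $G$ is a component of $h$. Each of $X,X'$ is a GHP derivative or multiplication by a weighted spin coefficient. By (2), the nonzero factors and their (boost, spin) weights are:

| factors | weight |
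|---|---|
| $\text{þ}',\ \rho',\ \bar\rho'$ | $(-1,0)$ |
| $\text{þ},\ \rho,\ \bar\rho$ | $(1,0)$ |
| $\eth,\ \tau,\ \bar\tau'$ | $(0,1)$ |
| $\eth',\ \bar\tau,\ \tau'$ | $(0,-1)$ |

Call the factors in the first row *radial*; they have the form $r^{-1}\mathcal O_1$. Call those in the last two rows *angular*; they have the form $r^{-1}\mathcal O_0$.

The components $G_0,G_1,G_2$ have weights $(2,0),(1,1),(0,2)$, and conjugation reverses the spin. Matching weights leaves only the following terms.

- The component $\delta\mathrm{Ric}(n,m)$ has weight $(-1,1)$. It contains two radial factors acting on $G_1$, and one radial and one angular factor acting on $G_2$.
- The component $\delta\mathrm{Ric}(n,l)$ has weight $(0,0)$. It contains two radial factors acting on $G_0$, one radial and one angular factor acting on $G_1$ or $\overline{G_1}$, and two angular factors acting on $G_2$ or $\overline{G_2}$.

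This gives the right-hand sides.

By (2), the radial factors agree with those of Minkowski space up to $r^{-2}$ times regular functions. So the leading parts of $L_1$ and $L_0$ can be computed for the flat metric $dv^2-2\,dv\,dr-r^2d\omega^2$. There the familiar formulas are
$$
\begin{aligned}
h=2r^2U_A\,d\omega^A dv:&\qquad 2\,\delta R_{rA}=\pm r^{-2}\partial_r(r^4\partial_rU_A),\\
h=f\,dv^2:&\qquad 2\,\delta R_{rv}=\pm r^{-2}\partial_r(r^2\partial_rf).
\end{aligned}
$$
In the first case $\gamma_1\propto r^3U$, which gives $Y(Y-3)$. In the second $\gamma_0\propto r^2f$, which gives $(Y-1)(Y-2)$. ∎

Write $\mathcal E_\nu$ for any function that is $O(v^{-3/2+\nu})$ on $\mathcal D$, together with its tangential derivatives.

**Lemma 7.** *Let $L\in\{L_0,L_1\}$, $j\ge0$ and $\nu\ge\delta$. Suppose that $\gamma\in S^{-3/2}$ on $\Sigma$ and $L\gamma=\mathcal O_{j+2}\Phi+\mathcal E_\nu$. Then*
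$$\gamma=\mathcal O_j\Phi+\mathcal E_{\nu+\delta},\qquad Y\gamma=\mathcal O_{j+1}\Phi+\mathcal E_{\nu+\delta}.$$

*Proof.* The operator $L$ is monic of degree two in $Y$. Hence $BY^{i+2}-LBY^i=\mathcal O_{i+1}$ for tangential $B$. Long division gives
$$\mathcal O_{j+2}=L\,\mathcal O_j+YB_1+B_0$$
with tangential $B_0,B_1$. Put $x=\gamma-\mathcal O_j\Phi$ and $U=(x,\ Yx-B_1\Phi)$. Then $U\in S^{-3/2}$ on $\Sigma$, and
$$YU=(\mathsf M+r^{-1}\mathsf N)U+\mathcal O_0\Phi+\mathcal E_\nu .$$
The matrix $\mathsf N$ is regular. The matrix $\mathsf M$ is constant, with eigenvalues $\{0,3\}$ or $\{1,2\}$. In particular $(r/s)^{\mathsf M}$ is bounded for $r\le s$.

Integrate inward from $\Sigma$. By (14) and (16),
$$|U(r)|\lesssim v^{-3/2+\nu}\log v+\int_r^{r_0(v)}|U(s)|\,\frac{ds}{s^2}.$$
Gronwall's inequality gives $|U|\lesssim v^{-3/2+\nu+\delta}$.

A tangential derivative of $U$ solves the same system, with additional sources equal to $r^{-1}$ times lower tangential derivatives of $U$. By induction $U=\mathcal E_{\nu+\delta}$, which proves both claims. ∎

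**End of the proof of Theorem 1.** Lemma 6 gives $L_1\gamma_1=\mathcal O_3\Phi$. By Lemma 7,
$$\gamma_1=\mathcal O_1\Phi+\mathcal E_{2\delta},\qquad Y\gamma_1=\mathcal O_2\Phi+\mathcal E_{2\delta}.$$
Hence $L_0\gamma_0=\mathcal O_2\Phi+\mathcal E_{2\delta}$, and Lemma 7 gives
$$\gamma_0=\mathcal O_0\Phi+\mathcal E_{3\delta}.$$
Now use (14), together with $\langle t\rangle\lesssim v$ and $3\delta=\epsilon<\frac12$. We conclude that
$$r^2|G_1|\lesssim\langle t\rangle^{-3/2+\epsilon},\qquad r^2|G_0|\lesssim v^{-1}\langle t\rangle^{-1/2+\epsilon}.$$
The estimate for $G_2$ was proved in Section 4. ∎

## References

1. L. Andersson, T. Bäckdahl, P. Blue, S. Ma, *Stability for linearized gravity on the Kerr spacetime*, Ann. PDE (2025); arXiv:1903.03859.
2. S. Ma, *Uniform energy bound and Morawetz estimate for extreme components of spin fields in the exterior of a slowly rotating Kerr black hole II: linearized gravity*, Comm. Math. Phys. 377 (2020), 2489–2551; arXiv:1708.07385.
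3. M. Dafermos, G. Holzegel, I. Rodnianski, *Boundedness and decay for the Teukolsky equation on Kerr spacetimes I: the case $|a|\ll M$*, Ann. PDE 5 (2019), Paper 2.
4. Y. Shlapentokh-Rothman, R. Teixeira da Costa, *Boundedness and decay for the Teukolsky equation on Kerr in the full subextremal range $|a|<M$: physical space analysis*, arXiv:2302.08916, to appear in Anal. PDE. The companion *frequency space analysis* is arXiv:2007.07211.
5. S. Ma, L. Zhang, *Sharp decay for Teukolsky equation in Kerr spacetimes*, Comm. Math. Phys. 401 (2023), 333–434.
6. P. Millet, *Optimal decay for solutions of the Teukolsky equation on the Kerr metric for the full subextremal range $|a|<M$*, arXiv:2302.06946.
7. D. Häfner, P. Hintz, A. Vasy, *Linear stability of slowly rotating Kerr black holes*, Invent. Math. 223 (2021), 1227–1406; *Linear stability of Kerr black holes in the full subextremal range*, arXiv:2506.21183.
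8. S. Klainerman, J. Szeftel, *Kerr stability for small angular momentum*, Pure Appl. Math. Q. 19 (2023), 791–1678.
9. P. Hintz, *Nonlinear stability of subextremal Kerr black holes*, arXiv:2606.28253.
10. J. Szeftel, *Kerr stability in the full subextremal range*, arXiv:2609.40068.
11. P. L. Chrzanowski, Phys. Rev. D 11 (1975), 2042; L. S. Kegeles, J. M. Cohen, Phys. Rev. D 19 (1979), 1641; R. M. Wald, Phys. Rev. Lett. 41 (1978), 203.
12. A. Ori, *Reconstruction of inhomogeneous metric perturbations and electromagnetic four-potential in Kerr spacetime*, Phys. Rev. D 67 (2003), 124010.
13. S. R. Green, S. Hollands, P. Zimmerman, *Teukolsky formalism for nonlinear Kerr perturbations*, Class. Quantum Grav. 37 (2020), 075001; arXiv:1908.09095.
14. M. Dafermos, I. Rodnianski, *A new physical-space approach to decay for the wave equation with applications to black hole spacetimes*, XVIth International Congress on Mathematical Physics (2010), 421–432.
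15. C. S. Morawetz, *The decay of solutions of the exterior initial-boundary value problem for the wave equation*, Comm. Pure Appl. Math. 14 (1961), 561–568.
16. L. Andersson, P. Blue, *Hidden symmetries and decay for the wave equation on the Kerr spacetime*, Ann. of Math. 182 (2015), 787–853.
17. D. Tataru, *Local decay of waves on asymptotically flat stationary space-times*, Amer. J. Math. 135 (2013), 361–401.
18. G. Moschidis, *The $r^p$-weighted energy method of Dafermos and Rodnianski in general asymptotically flat spacetimes and applications*, Ann. PDE 2 (2016); arXiv:1509.08489.
19. S. A. Teukolsky, *Perturbations of a rotating black hole I*, Astrophys. J. 185 (1973), 635–648.
20. R. Geroch, A. Held, R. Penrose, *A space-time calculus based on pairs of null directions*, J. Math. Phys. 14 (1973), 874–881.
21. L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.
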